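# A short proof that local cohomology is computable in characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walther proved that the local cohomology modules of a polynomial ring in characteristic zero can be computed, together with cohomological dimension and Lyubeznik numbers. The difficulty is to find a finite presentation of $R[1/f]$ over the Weyl algebra. We show that Bernstein's functional equation, which classically supplies a generator, also supplies all the relations. They arise from $n+1$ obvious relations by the recursion $Q(s)\mapsto Q(s+1)P(s)$, stopped as soon as it gives nothing new. A half-page argument replaces both the computation of the annihilator of $f^s$ and the specialization theorem for that annihilator.

## 1. Introduction

Let $K$ be a field of characteristic zero in which we can perform arithmetic and test equality. Put
$$R=K[x_1,\dots,x_n],\qquad \mathfrak m=(x_1,\dots,x_n),\qquad D=R\langle\partial_1,\dots,\partial_n\rangle .$$
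Modules and ideals are left modules and left ideals, and $s$ is a central variable. We write $Q\bullet h$ for an operator applied to a function, and $f_i$ for $\partial f/\partial x_i$.

**Theorem 1** (Walther [W]). *There is an algorithm which, given $I=(g_1,\dots,g_r)\subseteq R$ and integers $i,j$, does the following.*

1. *It computes finite presentations of the $D$-modules $H^j_I(R)$ and $H^i_{\mathfrak m}(H^j_I(R))$, and decides whether they vanish.*
2. *It computes the cohomological dimension $\operatorname{cd}(R,I)$.*
3. *It computes the Lyubeznik number $\lambda_{i,j}(R/I)=\dim_K\operatorname{soc}H^i_{\mathfrak m}(H^{n-j}_I(R))$.*

### Previous proofs

The Čech complex reduces the problem to presenting $R_f$ as a $D$-module. Walther does this in three steps.

* Compute $\operatorname{Ann}_{D[s]}f^s$. This uses Malgrange's ideal in a larger Weyl algebra, followed by Oaku's homogenization and elimination [O1].
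* Compute the Bernstein–Sato polynomial by a second elimination.
* Prove, following Kashiwara [Ka], that substituting a suitable integer for $s$ gives the whole annihilator of the corresponding power of $f$.

The simplest earlier proof I know keeps these steps and shortens each one. Briançon and Maisonobe [BM] obtain $\operatorname{Ann}f^s$ by eliminating a single auxiliary noncommuting variable; see [ALM, §3] for a proof. The second elimination can be replaced by linear algebra [ALM, §4]. A short proof of specialization is in [O2, §1].

Another route [OT, OTW] rests on the restriction and integration algorithms for $D$-modules. Castro-Jiménez and Leykin [CL] avoid elimination by an iteration whose stopping rule uses characteristic cycles. Their method covers plane curves and isolated singularities.

### What is new

For $0\ne f\in R$, a *Bernstein pair* consists of $P\in D[s]$ and $0\neq b\in K[s]$ with
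$$P(s)\bullet f^{-s}=b(s)\,f^{-s-1}.\tag{1}$$
This is an identity in $R_f[s]f^{-s}$, where the symbol $f^{-s}$ is differentiated by the usual rule. Any integer may be substituted for $s$. We do not require $b$ to be minimal.

Given such a pair, define a subset $E$ of $D[s]$ and a map $\sigma:D[s]\to D[s]$ by
$$E=\{\,fP-b,\ \ f\partial_1+sf_1,\ \dots,\ f\partial_n+sf_n\,\},\qquad \sigma(Q)=Q(s+1)P(s).$$
Let $L_m$ be the left ideal generated by $E,\sigma E,\dots,\sigma^mE$. For a left ideal $L\subseteq D[s]$, write $L(k)=\{Q(k):Q\in L\}$. This left ideal of $D$ is generated by the values at $k$ of any generators of $L$.

**Theorem 2.** *There is an $m$ with $L_{m+1}=L_m$. For any such $m$, and any integer $a\ge0$ larger than all integer roots of $b$, the map*
$$D/L_m(a)\longrightarrow R_f,\qquad \overline Q\longmapsto Q\bullet f^{-a},$$
*is an isomorphism.*

To my knowledge Theorem 2 is new. It removes the two substantial steps of the earlier argument. We never determine $\operatorname{Ann}f^s$, so we need no auxiliary algebra, no elimination and no specialization theorem. We also use no restriction, integration or characteristic cycles. The gain claimed is in the proof, and I make no claim about running time.

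Section 2 proves Theorem 2. Section 3 finds a Bernstein pair, and includes the classical existence proof for completeness. Section 4 deduces Theorem 1, using Walther's double complex. Section 5 extends the recursion to holonomic modules and is not needed for Theorem 1.

As all the earlier proofs do, we use the following basic facts about Gröbner bases for ordinary term orders [KW; SST, Ch. 1].

> **(G)** The rings $A=D$ and $A=D[s]$ are left Noetherian. Given finitely many vectors in $A^p$, one can compute generators of their syzygies. One can also compute a $K$-linear normal form modulo the submodule they generate, and hence test membership in it.

## 2. Proof of Theorem 2

The ascending chain $L_0\subseteq L_1\subseteq\cdots$ stabilizes because $D[s]$ is Noetherian. Take any $m$ with $L_{m+1}=L_m$ and put $L=L_m$. The additive map $\sigma$ sends the generators of $L$ into $L$, and $\sigma(AQ)=A(s+1)\sigma(Q)$ for all $A,Q\in D[s]$. Hence
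$$\sigma(L)\subseteq L.\tag{2}$$

**Step 1: the map is defined.** Every $Q\in E$ satisfies $Q(k)\bullet f^{-k}=0$ for all integers $k$. This property passes from $Q$ to $\sigma Q$, since (1) gives
$$(\sigma Q)(k)\bullet f^{-k}=b(k)\,Q(k+1)\bullet f^{-k-1}.$$
So it holds for every $Q\in L$. Setting $N=D/L(a)$, we obtain a $D$-linear map $\varphi:N\to R_f$ with $\varphi(\overline1)=f^{-a}$.

**Step 2: lifting the powers of $f$.** Define $u_k\in N$ for $k\ge a$ by
$$u_a=\overline1,\qquad u_{k+1}=b(k)^{-1}P(k)\,u_k .$$
Then $\varphi(u_k)=f^{-k}$ by (1). We claim that
$$Q(k)\,u_k=0\qquad\text{for all }Q\in L\text{ and all }k\ge a.\tag{3}$$
For $k=a$ this is the definition of $N$. If it holds for $k$, then by (2),
$$Q(k+1)\,u_{k+1}=b(k)^{-1}(\sigma Q)(k)\,u_k=0 .$$

**Step 3: every element of $N$ is a fraction.** Apply (3) to $fP-b$ at $k$, and to $f\partial_i+sf_i$ at $k+1$. This gives
$$u_k=fu_{k+1},\qquad \partial_iu_k=(f\partial_i+f_i)\,u_{k+1}=-kf_i\,u_{k+1}.$$
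Thus the $R$-modules $Ru_k$ increase with $k$, and their union is a $D$-submodule of $N$. It contains the generator $u_a$, so it equals $N$.

Every element of $N$ therefore has the form $hu_k$ with $h\in R$, and $\varphi(hu_k)=h/f^k$. This is zero only if $h=0$, and every element of $R_f$ arises in this way. So $\varphi$ is bijective. ∎

**Example.** For $n=1$ and $f=x$, take $P=\partial$ and $b=-s$. Then $E=\{x\partial+s\}$ and
$$\sigma(x\partial+s)=(x\partial+s+1)\partial=\partial\,(x\partial+s).$$
So $m=0$ and $a=1$ work, giving $R_x\cong D/D(x\partial+1)$.

Iterating (1) to show that $f^{-a}$ *generates* $R_f$ goes back to Bernstein [Be], and the same iteration appears in the proof of specialization in [O2]. The point here is that it also generates the *relations*, with (2) as a finite certificate that none is missing. Stopping a Noetherian chain at its first repetition is a familiar device, used for instance in Lyubeznik's algorithm in characteristic $p$ [Ly].

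## 3. Finding the data in Theorem 2

**Lemma 3** (Bernstein [Be]). *Every nonzero $f\in R$ has a Bernstein pair.*

*Proof.* This is the standard dimension count, with Joseph's proof of the lower bound; see [Co, Chs. 9–10].

Let $F=K(s)$ and $A=F\otimes_KD$. Let $B_j\subset A$ be the $F$-span of the $x^\alpha\partial^\beta$ with $|\alpha|+|\beta|\le j$. All dimensions below are over $F$.

Let $v\ne0$ be an element of any $A$-module. We show by induction on $j$ that if $Q\in B_j$ kills $B_jv$, then $Q=0$. This is clear for $j=0$. For $j>0$, the commutators $[Q,x_i]$ and $[Q,\partial_i]$ lie in $B_{j-1}$ and kill $B_{j-1}v$, so they vanish. In characteristic zero this forces $Q\in F$, and hence $Q=0$.

Thus $B_j$ embeds in $\operatorname{Hom}_F(B_jv,B_{2j}v)$. Since $\dim B_j\ge j^{2n}/(2n)!$, we get
$$\dim B_{2j}v\ \ge\ c\,j^n,\qquad c=((2n)!)^{-1/2}.\tag{4}$$

In the $A$-module $F[x,1/f]f^{-s}$, put $v_k=f^{-s-k}$. Then $Av_{k-1}\subseteq Av_k$. Let $\delta=\deg f+1$ and
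$$\Gamma_k=\{hv_k:\ h\in F[x],\ \deg h\le k\delta\}.$$
The product rule gives $B_1\Gamma_k\subseteq\Gamma_{k+1}$.

Suppose that $v_k\notin Av_{k-1}$ for every $k\geq1$. For $1\le k\le l$, the space $B_{2j}v_k$ lies in $\Gamma_{l+2j}\cap Av_k$. By (4), its image in $Av_k/Av_{k-1}$ has dimension at least $cj^n$. Summing over $k$ gives
$$l\,c\,j^n\le\dim\Gamma_{l+2j}\le\big((l+2j)\delta+1\big)^n .$$
Dividing by $j^n$ and letting $j\to\infty$ gives $lc\le(2\delta)^n$ for every $l$, which is absurd.

So $v_{k+1}\in Av_k$ for some $k\geq 0$. Replace $s$ by $s-k$ in this relation and clear denominators to obtain (1). ∎

**Finding $P$ and $b$.** For $t=0,1,2,\dots$, write $P$ and $b$ with unknown coefficients and total degree at most $t$. Then (1) is a finite homogeneous linear system over $K$. Stop when it has a solution with $b\neq0$. This happens by Lemma 3.

**Finding $a$.** Over $\mathbb Q$, or a subfield of $\mathbb C$ in which absolute values can be bounded, use Cauchy's bound for the roots of $b$. Over an explicitly given finitely generated extension of $\mathbb Q$, expand the coefficients of $b$ in a basis of their $\mathbb Q$-span and bound the roots of one nonzero component.

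If $K$ offers nothing beyond arithmetic and an equality test, modify the search for the pair. Run through all $(t,b)$ with $0\ne b\in\mathbb Q[s]$, and try to solve the linear system for $P$. This terminates by Kashiwara's theorem [Ka] that, over $\mathbb C$, equation (1) holds with a monic $b$ whose roots are rational. That theorem transfers to $K$ because the coefficients of $f$ generate a field embeddable in $\mathbb C$, and solvability of a linear system is unchanged by field extension. We need it only for such abstractly given fields. Walther also invokes it to bound the roots [W, §5].

**Finding $m$.** For $m=0,1,2,\dots$, test whether $\sigma^{m+1}E\subseteq L_m$, using (G).

This makes Theorem 2 an algorithm. One could also find a suitable $m$ by undetermined coefficients, searching over $m$ and a degree bound together. So a presentation of $R_f$ can be found by linear algebra alone.

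## 4. Proof of Theorem 1

### Computing cohomology

Represent a module as $Z/B$, where $B\subseteq Z\subseteq D^p$ are given by finitely many generating row vectors. By (G), we can test whether $Z/B=0$. We can also read off a presentation of it from the syzygies among the generators of $Z$ and $B$.

Suppose right multiplication by a matrix $U$ induces a map $Z/B\to Z'/B'$. Its image is $(ZU+B')/B'$, and its kernel is $\{z\in Z:zU\in B'\}/B$. If the $z_\nu$ generate $Z$, generators of this kernel are read off from the syzygies among the $z_\nu U$ and the generators of $B'$.

So we can compute the cohomology of a complex of such modules, again as subquotients of the same free modules. A chain map given by matrices induces maps on cohomology given by the same matrices.

### Part 1

Discard any $g_\nu$ that is zero. For $T\subseteq\{1,\dots,n\}$ and $S\subseteq\{1,\dots,r\}$, let $x_T$ and $g_S$ be the corresponding products. The tensor product of the Čech complexes on $x_1,\dots,x_n$ and on $g_1,\dots,g_r$ has terms
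$$C^{i,j}=\bigoplus_{|T|=i,\ |S|=j}R_{x_Tg_S}.$$

Present all the summands by Theorem 2, with one exponent $a$ large enough for all of them. The nonzero components of the differentials are, up to sign, inclusions $R_h\to R_{hq}$. Since $h^{-a}=q^a(hq)^{-a}$, such an inclusion is right multiplication by $q^a$ in these presentations. So both differentials are given by explicit matrices.

Localization is exact, so the cohomology in the $j$-direction is
$$\bigoplus_{|T|=i}H^j_I(R)_{x_T}.$$
For $i=0$ this is $H^j_I(R)$. As $i$ varies, these modules form the Čech complex of $H^j_I(R)$ on $x_1,\dots,x_n$. Taking cohomology once more gives $H^i_{\mathfrak m}(H^j_I(R))$. Both steps, the presentations and the vanishing tests are effective by the preceding subsection.

### Part 2

We recall the standard reduction [Ha]. By the Čech complex, the functors $H^j_I$ commute with direct sums and vanish for $j>r$. If $H^c_I$ is the last nonzero one, then it is right exact. Every module is a quotient of a free module, so $H^c_I(R)\ne0$.

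Hence $\operatorname{cd}(R,I)$ is the largest $j\le r$ with $H^j_I(R)\neq0$, and Part 1 determines it. (For $I=R$ all the functors vanish, and there is no such $j$.)

### Part 3

Let $v_1,\dots,v_l$ be the computed generators of $H=H^i_{\mathfrak m}(H^{n-j}_I(R))$. Every element of $H$ is killed by a power of $\mathfrak m$. By testing $q=1,2,\dots$, find $q$ with $\mathfrak m^qv_\nu=0$ for all $\nu$.

We use the classical Taylor projector
$$\pi=\pi_1\cdots\pi_n,\qquad \pi_t=\sum_{k\ge0}\frac{\partial_t^{\,k}x_t^{\,k}}{k!}.$$
These sums are finite on each element of $H$, and the $\pi_t$ commute. The identities
$$x_t\partial_t^k=\partial_t^kx_t-k\partial_t^{k-1},\qquad x_t^k\partial_t=\partial_tx_t^k-kx_t^{k-1}$$
give $x_t\pi_t=0$ and $\pi_t\partial_t=0$ by telescoping. So $\pi$ maps $H$ into $\operatorname{soc}H=\{v:\mathfrak mv=0\}$ and kills each $\partial_tH$. By its definition it is the identity on $\operatorname{soc}H$.

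The elements $\partial^\alpha x^\beta v_\nu$ span $H$ over $K$. Therefore $\operatorname{soc}H=\pi(H)$ is spanned by the finitely many elements
$$\pi(x^\beta v_\nu)=\sum_{|\alpha|<q}\frac{\partial^\alpha x^{\alpha+\beta}v_\nu}{\alpha!},\qquad |\beta|<q,\quad 1\le\nu\le l .$$
The rank over $K$ of their normal forms is $\lambda_{i,j}(R/I)$. This proves Theorem 1. ∎

## 5. Complement: localizing holonomic modules

On the way to Theorem 1, Walther localizes holonomic modules $M=D/J$ that have no $f$-torsion. Later algorithms remove the torsion hypothesis by using restriction or integration [OT, OTW]. Our recursion handles torsion directly.

Let $e=\overline1\in M$, and let $J$ be generated by operators $G_1,\dots,G_l$ of order at most $d$. Write $f^{-s}Gf^s$ for the result of replacing each $\partial_i$ by $\partial_i+sf_i/f$ in $G$. Then
$$\widetilde G_\nu=f^d\cdot f^{-s}G_\nu f^s$$
lies in $D[s]$.

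**Proposition 4.** *Suppose that $P(s)\bullet(f^{-s}e)=b(s)f^{-s-1}e$ in $M_f[s]f^{-s}$, with $P\in D[s]$ and $0\ne b\in K[s]$. Take $E=\{fP-b,\widetilde G_1,\dots,\widetilde G_l\}$, and choose $m$ and $a$ as in Theorem 2. Then $\overline1\mapsto f^{-a}e$ defines an isomorphism $D/L_m(a)\cong M_f$.*

*Proof.* Steps 1 and 2 of Section 2 apply with $f^{-k}e$ in place of $f^{-k}$. They give a map $\varphi:N=D/L_m(a)\to M_f$ and elements $u_k\in N$, for $k\ge a$, with
$$\varphi(u_k)=f^{-k}e,\qquad u_k=fu_{k+1},\qquad \widetilde G_\nu(k)\,u_k=0 .$$

The ring $D_f=R_f\otimes_RD$ is the increasing union of the free left $D$-modules $Df^{-k}$. Since $u_k=fu_{k+1}$, the rule $Qf^{-k}\mapsto Qu_k$ defines a $D$-linear surjection $D_f\to N$.

This map kills $\widetilde G_\nu(k)f^{-k}=f^{d-k}G_\nu$ for all $k\ge a$. Hence it kills $D_fG_\nu=\bigcup_kDf^{d-k}G_\nu$, and induces a surjection
$$\psi:M_f=D_f/D_fJ\longrightarrow N .$$
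By construction $\varphi\psi$ is the identity. So $\psi$ and $\varphi$ are inverse isomorphisms. ∎

For holonomic $M$, a pair $(P,b)$ as in Proposition 4 exists by the general form of Bernstein's theorem [Bj, Ch. 1]. To find one, take $P$ and $b$ of degree at most $t=1,2,\dots$ with unknown coefficients, and impose
$$f^{2t}\big(f^{-s}Pf^s-bf^{-1}\big)\in D[s]J .$$
By (G) this is a linear system over $K$, and every solution satisfies the functional equation. Conversely, any given pair is a solution for large $t$, because an element of $M[s]$ that vanishes in $M_f[s]$ is killed by a power of $f$. So $M_f$ is computable whenever integer roots of polynomials over $K$ can be bounded, which Walther's localization algorithm also requires.
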